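\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathsf{D}}

\title{The Exact Domain of Universal Growth in Production Economies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\^anzei, Mehta, and Nisan proved that when producers with additive production functions trade by proportional response, the economy grows whenever a central planner could make it grow. We determine how far this theorem extends among differentiable concave production functions with constant returns to scale.

The dynamic stays within a constant factor of the planner if every production function is \emph{geometrically convex}. This class contains the additive, Cobb--Douglas, and substitutes CES functions, and all their sums and compositions. No other function can be added: a single producer outside the class, placed among suitable additive producers, can make an economy vanish although it could grow exponentially.

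The growth theorem rests on the fact that the geometric average of past prices bounds what any planner can achieve. This argument also covers no-regret bidders. Finally, we answer two questions of Br\^anzei, Mehta, and Nisan in the negative: a player on a good cycle can vanish, and the best cycle need not absorb all the money.
\end{abstract}

\section{Introduction}

In von Neumann's model of an expanding economy \cite{vN45}, goods are made from other goods, and there is a largest rate at which production can expand. The model identifies this rate. It does not explain how producers who know only their own technology would reach it.

Br\^anzei, Mehta, and Nisan \cite{BMN18} gave such an explanation for additive production. Their producers sell at trading posts and bid on each input in proportion to its contribution in the previous round. Their main theorem is that this mechanism is \emph{universal}: it makes the economy grow whenever growth is possible, and it does so at the optimal rate. They left wider classes of production functions as an open direction.

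Their proof follows the product of the bids and amounts along one cycle of producers. This suffices because an additive economy is best run along a single cycle. Once producers gain from combining inputs, the optimal plan may use the whole network, and the product along a cycle no longer changes by a fixed factor. In this paper we find exactly which production functions preserve universality.

\subsection{Model Overview and Example}

There are $n$ producers, each making its own good from the bundle it bought in the previous round. Production functions are concave and have constant returns to scale. A good is divided among its bidders in proportion to their bids, and the seller spends the revenue in the next round. It divides this revenue among its inputs in proportion to their contributions, where the contribution of an input is its quantity times its marginal product.

Consider three producers and a parameter $\rho\le1$, $\rho\neq0$.
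\begin{itemize}
\item Producer A makes $\big((y_B^\rho+y_C^\rho)/2\big)^{1/\rho}$ units from $y_B$ units of good B and $y_C$ units of good C.
\item Producers B and C each make $3$ units of their own good from every unit of good A.
\end{itemize}
A planner who splits good A evenly multiplies its amount by $3/2$ every two rounds. In the market, let $\theta(t)$ be the ratio of the amounts of B and C at time $t$. Then $\theta(t)^\rho$ is the ratio of A's two bids at time $t+1$, and of the budgets of B and C at time $t+2$. Hence $\theta(t+3)=\theta(t)^\rho$.

If $|\rho|<1$, the ratio tends to $1$ and the economy grows. If $\rho<-1$, then $|\log\theta(t)|\to\infty$ from almost every start. The output of A is then limited by its scarcer input, and the economy vanishes. So some condition on production is needed. The example suggests a threshold at $\rho=-1$, but we will see that on general networks it lies at $\rho=0$.

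\subsection{Our Results}

A production function $P$ is \emph{geometrically convex} if
\begin{equation}\label{eq:gc}
P\Big(\sqrt{y_1y_1'},\ldots,\sqrt{y_ky_k'}\Big)\le\sqrt{P(y)\,P(y')}\qquad\text{for all positive bundles }y,y'.
\end{equation}
For additive functions this is the Cauchy--Schwarz inequality. Our first result therefore contains the main theorem of \cite{BMN18}.

\begin{theorem}[Universal growth]\label{thm:intro1}
If all production functions are geometrically convex, then trading post with proportional updates is universal. At all times, the total amount of goods is within a constant factor of the most that any mechanism can produce.
\end{theorem}

The players may have unrelated production functions, and their inputs need not be gross substitutes. The optimal growth rate is also attained if some players damp their updates and others run arbitrary no-regret algorithms (Theorem~\ref{thm:regret}).

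Our second result shows that the condition is necessary for each individual function.

\begin{theorem}[Maximal domain]\label{thm:intro2}
Let $P$ be a production function that is not geometrically convex. There is an economy in which one player has production function $P$ and all the others are additive, such that a planner can achieve exponential growth, while under trading post with proportional updates, from some non-degenerate start, every amount tends to zero exponentially.
\end{theorem}

Thus \emph{the mechanism is universal for a family of production functions containing the additive ones if and only if all its members are geometrically convex.} To prove Theorem~\ref{thm:intro2}, we show that a network of additive players can sustain any periodic pattern of trade of odd period that respects three conservation laws. We then choose a pattern that the remaining player uses inefficiently.

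We also study how growth is shared. In additive economies with a unique best cycle, the gap between the players on that cycle and the rest is unbounded \cite{BMN18}. This changes when all inputs are imperfect substitutes.

\begin{theorem}[Bounded inequality]\label{thm:intro3}
If each production function is Cobb--Douglas or CES with $0<\rho_i<1$, then the ratio between the amounts of any two players stays bounded, and so does the ratio between their budgets.
\end{theorem}

For additive economies we settle Open Problems 1 and 2 of \cite{BMN18}. A player on a good cycle can vanish from every start (Proposition~\ref{prop:vanish}). The share of the money held by the best cycle, conjectured there to tend to $1$, can tend to any number in $(0,1)$ (Proposition~\ref{prop:trap}).

\subsection{Open Problems}

Theorem~\ref{thm:intro2} and Proposition~\ref{prop:trap} use specially chosen starting states. We do not know whether they hold for open sets of starting states in general, and our proof of Theorem~\ref{thm:intro2} gives no bound on the number of players.

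It also remains open whether a different but equally simple bidding rule is universal for all concave production functions with constant returns. This includes perfect complements, which are not differentiable and lie outside our model.

\subsection{Related Work}

Trading posts are due to Shapley and Shubik \cite{SS77}. Proportional response was analyzed by Wu and Zhang \cite{WZ07}, and then for Fisher markets \cite{Zha11,BDX11,CCT18} and linear exchange economies \cite{BDR21}. The supply of goods is fixed in all these models. The two analyses of such dynamics in expanding economies that we know of, \cite{BMN18} and Br\^anzei's study of tit-for-tat \cite{Bra19}, both assume additive production.

Apart from \cite{BMN18}, the closest work is by Cheung, Cole, and Tao \cite{CCT25}. They formulated the update through marginal contributions that we use, extending the CES rule of \cite{Zha11}. They proved convergence for gross substitutes utilities in Fisher markets and, for a lazy variant, in exchange markets. Their key inequality between prices and demands plays a role similar to that of our Lemma~\ref{lem:cost}.

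Tracking the product of goods and money is an idea from \cite{BMN18}. The duality between growth and prices goes back to von Neumann \cite{vN45} and Gale \cite{Gal56}. Geometric convexity is a classical notion (see \cite{Nic00}), and our notion of regret is modeled on Cover's \cite{Cov91}. The form of Theorem~\ref{thm:intro2} follows the maximal domain theorem of Gul and Stacchetti \cite{GS99} for indivisible goods.

\paragraph{Organization.} Sections~\ref{sec:model} and~\ref{sec:tp} define the economy and the dynamic. Theorems~\ref{thm:intro1}, \ref{thm:intro2}, and~\ref{thm:intro3} are proved in Sections~\ref{sec:growth}, \ref{sec:cycles}, and~\ref{sec:ineq}, respectively. Section~\ref{sec:ineq} also contains the two additive counterexamples.

\section{Model}\label{sec:model}

Products, quotients, and powers of vectors are taken coordinatewise, and $q\cdot y$ is the inner product. A vector is \emph{positive} if all its coordinates are.

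A \emph{production function} is a map $P:\R_{\ge0}^k\to\R_{\ge0}$ that is continuous, concave, homogeneous of degree one, and differentiable with a positive gradient at every positive bundle. Homogeneity and concavity give, for $y>0$ and $y'\ge0$,
\begin{equation}\label{eq:euler}
\nabla P(y)\cdot y=P(y)\qquad\text{and}\qquad\nabla P(y)\cdot y'\ge P(y').
\end{equation}
The \emph{unit cost} at prices $q>0$ is $c(q)=\inf_{y>0}\,(q\cdot y)/P(y)$. It is monotone, homogeneous of degree one, and concave, hence continuous. By \eqref{eq:euler},
\begin{equation}\label{eq:unit}
c(\nabla P(y))=1\qquad\text{for all }y>0.
\end{equation}
In particular, $c$ is positive.

An \emph{economy} has a set $N$ of $n$ players. Player $i$ makes good $i$ from a nonempty set of inputs $N_i\subseteq N$, using a production function $P_i$ with unit cost $c_i$. The pairs $(i,j)$ with $j\in N_i$ are the \emph{edges}. As in \cite{BMN18}, this digraph is assumed to be strongly connected. Player $i$ is \emph{additive} if $P_i(y)=\sum_{j\in N_i}a_{i,j}y_j$.

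\subsection{Mechanisms}

Player $i$ starts with an amount $x_i(0)>0$. In round $t$, a mechanism gives each player a bundle $y_i(t)$, subject to $\sum_iy_{i,j}(t)\le x_j(t)$, and then $x_i(t+1)=P_i(y_i(t))$. Let $X(t)=\sum_ix_i(t)$, and let $X_{OPT}(t)$ be its largest value over all mechanisms. The economy \emph{grows} if $X(t)\to\infty$ and \emph{vanishes} if $X(t)\to0$.

\begin{definition}[Universality]
A mechanism is \emph{universal} for a family of production functions if every economy built from that family that grows under some mechanism also grows under this one.
\end{definition}

\subsection{Geometric Convexity}

By continuity, \eqref{eq:gc} says that $v\mapsto\log P(e^v)$ is convex. We will mostly use the dual form of this condition.

\begin{lemma}\label{lem:cost}
A production function is geometrically convex if and only if $u\mapsto\log c(e^u)$ is concave.
\end{lemma}
\begin{proof}
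Assume \eqref{eq:gc}. Given positive $q,q',y$, let $z=y\sqrt{q'/q}$ and $z'=y\sqrt{q/q'}$. Then $\sqrt{zz'}=y$, so
\[
\sqrt{c(q)c(q')}\,P(y)\le\sqrt{c(q)P(z)\,c(q')P(z')}\le\sqrt{(q\cdot z)(q'\cdot z')}=\sqrt{qq'}\cdot y.
\]
Hence $c(\sqrt{qq'})\ge\sqrt{c(q)c(q')}$, which gives concavity.

Conversely, let $g=\nabla P(y)$ and $g'=\nabla P(y')$. Concavity and \eqref{eq:unit} give $c(\sqrt{gg'})\ge1$. By Cauchy--Schwarz and \eqref{eq:euler}, $P(\sqrt{yy'})\le\sqrt{gg'}\cdot\sqrt{yy'}\le\sqrt{P(y)P(y')}$.
\end{proof}

\begin{example}
For a Cobb--Douglas function $a\prod_jy_j^{s_j}$, the map $\log P(e^v)$ is affine. For a CES function $(\sum_ja_jy_j^\rho)^{1/\rho}$ with at least two inputs, it equals $\frac1\rho\log\sum_ja_je^{\rho v_j}$, which is convex for $0<\rho\le1$ and is not convex for $\rho<0$. Sums and compositions preserve geometric convexity, since an increasing convex function of convex functions is convex.

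Every gross substitutes function with a twice differentiable unit cost is in the class. Indeed, the gradient of $\log c(e^u)$ is the vector of spending shares, so its Hessian has nonnegative off-diagonal entries and zero row sums, and is negative semidefinite. The class also contains $\sqrt{y_1y_2}+y_3$, for which raising the price of good $1$ can destroy the demand for good $2$.
\end{example}

\subsection{General Mechanisms}

A \emph{balanced plan with factor $\lambda$} is a list of bundles $y_i\ge0$, not all zero, such that $P_i(y_i)\ge\lambda x_i$ for all $i$, where $x_j=\sum_iy_{i,j}$. By compactness there is a largest factor $\lambda_*>0$, and we call plans with this factor \emph{optimal}. They take the place of the best cycles in \cite{BMN18}. For prices $q>0$, define the largest markup
\[
\Lambda(q)=\max_{i\in N}\frac{q_i}{c_i(q)}.
\]
The following version of von Neumann's duality is proved in Appendix~\ref{app:general}.

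\begin{proposition}\label{prop:dual}
In every economy, $\lambda_*=\inf_{q>0}\Lambda(q)$, and some mechanism achieves $X(t)=\Omega(\lambda_*^t)$. If all production functions are geometrically convex, then the infimum is attained and $X_{OPT}(t)=O(\lambda_*^t)$.
\end{proposition}

Here and below, hidden constants may depend on the economy and its starting state, but not on time.

\section{Trading Post}\label{sec:tp}

\begin{definition}[Proportional dynamic]
At time $t$, player $i$ has an amount $x_i(t)$ and a budget $B_i(t)$. It bids $b_{i,j}(t)=f_{i,j}(t)B_i(t)$ on each $j\in N_i$, where the fractions $f_{i,j}(t)$ sum to one. A round has three steps.
\begin{itemize}
\item \textbf{Exchange of goods.} Seller $j$ collects $B_j(t+1)=\sum_kb_{k,j}(t)$. Its unit price is $q_j(t)=B_j(t+1)/x_j(t)$, and player $i$ receives $y_{i,j}(t)=b_{i,j}(t)/q_j(t)$.
\item \textbf{Production.} Player $i$ makes $x_i(t+1)=P_i(y_i(t))$.
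\item \textbf{Bid update.} With $g_i(t)=\nabla P_i(y_i(t))$, player $i$ sets
\[
f_{i,j}(t+1)=\frac{g_{i,j}(t)\,y_{i,j}(t)}{x_i(t+1)}.
\]
\end{itemize}
\end{definition}

The new fractions sum to one by \eqref{eq:euler}. For additive players $g_{i,j}(t)=a_{i,j}$, so this is the dynamic of \cite{BMN18}. Money is conserved and its scale does not affect allocations, so we normalize its total to $1$.

A start is \emph{non-degenerate} if all amounts and all bids on edges are positive. They then remain positive forever. As in \cite{BMN18}, universality of the dynamic requires growth from every non-degenerate start.

\section{Growth}\label{sec:growth}

We show that each player produces almost as cheaply as is possible at the average prices. By duality, some player has markup at least $\lambda_*$ at these prices, and that player must have expanded.

Let $r_i(t)=x_i(t+1)/B_i(t)=P_i(f_i(t)/q(t))$ be the output of player $i$ per unit of money. Fix a horizon $T\ge1$, and let a bar denote the geometric mean over rounds $0,\ldots,T-1$. For example, $\bar q_j=(\prod_{t<T}q_j(t))^{1/T}$. Define the \emph{efficiency} of player $i$ as
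\[
E_i(T)=\big(\bar r_i\,c_i(\bar q)\big)^T.
\]

\begin{lemma}\label{lem:account}
For any positive bid fractions, however they are chosen,
\[
x_i(T)B_i(T)=x_i(0)B_i(0)\,E_i(T)\left(\frac{\bar q_i}{c_i(\bar q)}\right)^T.
\]
\end{lemma}
\begin{proof}
By definition, $q_i(t)r_i(t)=\dfrac{x_i(t+1)B_i(t+1)}{x_i(t)B_i(t)}$. Multiply over $t<T$.
\end{proof}

\begin{lemma}\label{lem:eff}
If $P_i$ is geometrically convex and player $i$ uses proportional updates, then $E_i(T)\ge\varphi_i$, where $\varphi_i=\min_{j\in N_i}f_{i,j}(0)$.
\end{lemma}
\begin{proof}
The update can be written as
\begin{equation}\label{eq:mult}
f_{i,j}(t+1)=f_{i,j}(t)\,\frac{g_{i,j}(t)}{q_j(t)\,r_i(t)}.
\end{equation}
Multiplying over $t<T$ and using $f_{i,j}(T)\le1$ gives $\bar r_i\bar q_j\ge\varphi_i^{1/T}\bar g_{i,j}$ for every $j\in N_i$. Since $c_i$ is monotone and homogeneous, $\bar r_ic_i(\bar q)\ge\varphi_i^{1/T}c_i(\bar g_i)$. Finally, Lemma~\ref{lem:cost} and \eqref{eq:unit} give $c_i(\bar g_i)\ge\prod_{t<T}c_i(g_i(t))^{1/T}=1$.
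\end{proof}

The next statement is the quantitative form of Theorem~\ref{thm:intro1}.

\begin{theorem}[Universal growth]\label{thm:growth}
Suppose all production functions are geometrically convex and the start is non-degenerate. Let $\kappa$ be the minimum of $x_i(0)b_{i,j}(0)$ over all edges. Then for every $T$,
\[
X(T)\ge\kappa\,\lambda_*^T.
\]
Consequently $X(T)=\Omega(X_{OPT}(T))$, and the mechanism is universal for this class.
\end{theorem}
\begin{proof}
The case $T=0$ is immediate. For $T\ge1$, Lemmas~\ref{lem:account} and~\ref{lem:eff} give, for every player $i$,
\begin{equation}\label{eq:each}
x_i(T)B_i(T)\ge\kappa\left(\frac{\bar q_i}{c_i(\bar q)}\right)^T.
\end{equation}
Choose a player attaining $\Lambda(\bar q)$. Since $B_i(T)\le1$, we get $X(T)\ge\kappa\Lambda(\bar q)^T$. By Proposition~\ref{prop:dual}, $\Lambda(\bar q)\ge\lambda_*$ and $X_{OPT}(T)=O(\lambda_*^T)$.
\end{proof}

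The proof also gives $\Lambda(\bar q)=\lambda_*+O(1/T)$, so the average prices nearly solve the dual problem.

The bidding rule entered only through Lemma~\ref{lem:eff}. This allows us to address another question of \cite{BMN18}, namely which other rules perform as well. In the \emph{damped} update with parameter $\eta_i\in(0,1]$, a player gives weight $\eta_i$ to the proportional update and weight $1-\eta_i$ to its previous fractions. The \emph{regret} of a player, measured at the realized prices, is
\[
\sup_f\sum_{t<T}\log P_i\big(f/q(t)\big)-\sum_{t<T}\log r_i(t),
\]
where $f$ ranges over fixed positive fractions summing to one.

\begin{theorem}[Other learning rules]\label{thm:regret}
Suppose all production functions are geometrically convex and the start is non-degenerate. Suppose each player either uses a damped update, or uses any rule with positive fractions and regret at most $R(T)$, where $R(T)\ge0$. Then $X(T)=\Omega\big(e^{-R(T)}X_{OPT}(T)\big)$. In particular, if $R(T)=o(T)$, then $X(T)^{1/T}\to\lambda_*$ and the mechanism is universal for this class.
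\end{theorem}
\begin{proof}
For a damped player, the weighted AM--GM inequality replaces \eqref{eq:mult} by
\[
f_{i,j}(t+1)\ge f_{i,j}(t)\left(\frac{g_{i,j}(t)}{q_j(t)r_i(t)}\right)^{\eta_i}.
\]
The proof of Lemma~\ref{lem:eff} then gives $E_i(T)\ge\varphi_i^{1/\eta_i}$.

For any other player, geometric convexity gives $\sum_{t<T}\log P_i(f/q(t))\ge T\log P_i(f/\bar q)$. Since $\sup_fP_i(f/\bar q)=1/c_i(\bar q)$, the regret bound implies $E_i(T)\ge e^{-R(T)}$. We conclude as in Theorem~\ref{thm:growth}.
\end{proof}

\section{Cycles and Decay}\label{sec:cycles}

In this section we prove Theorem~\ref{thm:intro2}. We build an economy with $\lambda_*>1$ in which the dynamic is periodic, and then scale production down slightly. The first step is to find a schedule of bundles on which the last inequality in the proof of Lemma~\ref{lem:eff} fails.

\begin{lemma}\label{lem:schedule}
Suppose $P$ is not geometrically convex. There are an odd $T\ge3$ and positive bundles $z(0),\ldots,z(T-1)$ and $y^-$ such that the geometric mean $\bar g$ of the gradients $g(t)=\nabla P(z(t))$ satisfies
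\[
\bar g\cdot y^-<P(y^-)\qquad\text{and}\qquad\sum_t\bar g\cdot z(t)=\sum_tP(z(t)).
\]
\end{lemma}
\begin{proof}
Let $y,y'$ violate \eqref{eq:gc}, and let $g,g'$ be the gradients at these bundles. Put $h=\sqrt{gg'}$ and $y^-=\sqrt{yy'}$. By Cauchy--Schwarz,
\[
h\cdot y^-\le\sqrt{P(y)P(y')}<P(y^-).
\]
There is also a positive $y^+$ with $h\cdot y^+>P(y^+)$. Otherwise \eqref{eq:euler} would give $h\le g$ and $h\le g'$ coordinatewise. This forces $h=g$, contradicting $g\cdot y^-\ge P(y^-)$.

Form the schedule from $L+1$ copies of $y$, $L$ copies of $y'$, and one copy each of $y^+$ and $y^-$. As $L\to\infty$ we have $\bar g\to h$. Fix $L$ so that the function $z\mapsto\bar g\cdot z-P(z)$ is positive at $y^+$ and negative at $y^-$. Scaling a bundle scales this function and does not change the gradient. So scaling up one of $y^+,y^-$ makes its sum over the schedule zero.
\end{proof}

Fix an odd $T\ge3$, and let time range over $\Z_T$. We describe periodic trade on an edge as follows.

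\begin{definition}[Stream]
A \emph{stream} is a pair $w=(x,B)$ of positive sequences on $\Z_T$ with $\prod_tx(t)=\prod_tB(t)$. Its \emph{type} is the sequence $B/x$. Its \emph{total goods} and \emph{total money} are $\sum_tx(t)$ and $\sum_tB(t)$. Its \emph{delay} is the stream
\[
\D w=\big(x(\cdot-1),\,B(\cdot+1)\big).
\]
An edge $(i,j)$ \emph{carries} $w$ if $y_{i,j}(t)=x(t+1)$ and $b_{i,j}(t)=B(t)$ for all $t$. We then say that $j$ sends $w$ and $i$ receives it.
\end{definition}

Call a player \emph{plain} if it is additive with all coefficients equal to $1$. Streams on the edges of a plain player $i$ satisfy all the equations of the dynamic at $i$ if:
\begin{enumerate}
\item[(a)] the streams it receives have a common type, and their sum is $w=(x_i,B_i)$;
\item[(b)] the streams it sends sum to $\D w$, and have a common ratio $B(t)/x(t+1)$ for every $t$.
\end{enumerate}
Indeed, (a) gives $x_i(t+1)=\sum_jy_{i,j}(t)$ and $b_{i,j}(t+1)/B_i(t+1)=y_{i,j}(t)/x_i(t+1)$. Condition (b) says that $i$ sells all of $x_i(t)$ at a single price and collects $B_i(t+1)$.

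A \emph{relay} is a plain player with one input and one buyer. It turns $w$ into $\D w$. Note that $\D^T$ is the identity.

\begin{lemma}[Hubs]\label{lem:hub}
Consider two nonempty finite lists of streams, all of one type, that have the same sum. There is a network of plain players satisfying (a) and (b) that receives the first list and sends the second.
\end{lemma}
\begin{proof}
Take a path of $\ell=(T+1)/2$ plain players. The first receives the first list, and the sum is passed along the path, delayed once by each player. The last player sends $\D^\ell w'$ for each $w'=(x',B')$ in the second list. For this stream the ratio in (b) is $B'(t+\ell)/x'(t+1-\ell)$. Since $t+\ell\equiv t+1-\ell\pmod T$, the ratio depends only on the common type, so (b) holds. Finally, pass each $\D^\ell w'$ through its own path of $T-\ell$ relays to obtain $w'$.
\end{proof}

Hubs rearrange streams within a type, while relays move streams between types. The next lemma says that together they can perform any conversion that preserves total goods and total money.

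The types form the multiplicative group $\mathcal Q$ of positive sequences with product $1$. Let $\mathcal V=\bigoplus_{\tau\in\mathcal Q}\R^T$ be the algebraic direct sum. For a stream $w=(x,B)$, let $[w]\in\mathcal V$ be the vector equal to $x$ in the component $B/x$ and zero elsewhere.

\begin{lemma}[Conversion]\label{lem:convert}
Suppose the streams $w_1,\ldots,w_k$ together have the same total goods and the same total money as the stream $w_0$. Then there are streams $v_1,\ldots,v_M$ such that
\begin{equation}\label{eq:convert}
[w_0]+\sum_{m=1}^M[\D v_m]=\sum_{j=1}^k[w_j]+\sum_{m=1}^M[v_m].
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the span of the vectors $[\D v]-[v]$. Every element of $\mathcal L$ is a finite sum of such vectors, because positive scalars can be absorbed into $v$ and
\[
-\big([\D v]-[v]\big)=\sum_{s=1}^{T-1}\big([\D^{s+1}v]-[\D^sv]\big).
\]
So we must show that $\sum_{j\ge1}[w_j]-[w_0]\in\mathcal L$. It suffices to prove that every linear functional $\Psi$ on $\mathcal V$ that vanishes on $\mathcal L$ is a linear combination of total goods and total money.

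Write $\Psi(x,B)$ for $\Psi([(x,B)])$. This function is invariant under $\D$, and it has the form
\[
\Psi(x,B)=\sum_tx(t)\,\psi_t(B/x)
\]
for some functions $\psi_t:\mathcal Q\to\R$. Fix $e\in\{1,-1\}$. For positive sequences $\sigma$ and $x$, consider the stream $\big(\sigma x,\ \sigma(\cdot+e)\,x\big)$, on which $\Psi$ takes the value
\begin{equation}\label{eq:sigma}
\sum_tx(t)\,\sigma(t)\,\psi_t\big(\sigma(\cdot+e)/\sigma\big).
\end{equation}
Since $T$ is odd, there is an $s$ with $2s+e\equiv0\pmod T$. Applying $\D^s$ to the stream gives
\[
\big(\sigma(\cdot-s)\,x(\cdot-s),\ \ \sigma(\cdot-s)\,x(\cdot+s)\big),
\]
whose type does not depend on $\sigma$. So \eqref{eq:sigma} is a linear form in $\sigma$ for each positive $x$. Comparing two choices of $x$ that differ only at $t$, we find that $\sigma(t)\,\psi_t(\sigma(\cdot+e)/\sigma)$ is a linear form in $\sigma$ for each $t$.

Every type $\tau$ can be written as $\sigma(\cdot+e)/\sigma$, and then
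\[
\frac{\sigma(t+de)}{\sigma(t)}=\tau(t)\,\tau(t+e)\cdots\tau(t+(d-1)e)\qquad(0\le d\le T-1).
\]
Hence $\psi_t$ is a linear combination of these $T$ monomials, both for $e=1$ and for $e=-1$. The monomials $\prod_{u\in A}\tau(u)$, for proper subsets $A$ of $\Z_T$, are distinct characters of $\mathcal Q$, so they are linearly independent. For $d\ge2$ the monomials with $e=1$ contain $\tau(t+1)$, and no monomial with $e=-1$ does. The two families therefore share only $1$ and $\tau(t)$. It follows that $\psi_t(\tau)=\alpha_t+\beta_t\tau(t)$ for some constants, that is,
\[
\Psi(x,B)=\sum_t\big(\alpha_tx(t)+\beta_tB(t)\big).
\]
The $2T$ coordinates $x(t),B(t)$ are distinct characters of the multiplicative group of streams, so they too are linearly independent. Invariance under $\D$ now forces $\alpha_t$ and $\beta_t$ to be independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro2}]
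Let $P$ have $k$ inputs, and take $T$, $z(t)$, $g(t)$, $\bar g$, and $y^-$ from Lemma~\ref{lem:schedule}.

\medskip\noindent\emph{Step 1: a periodic trajectory.}
Player $0$ has production function $P$. We want it to receive the bundle $z(t)$ in round $t$, with
\[
x_0(t+1)=B_0(t+1)=P(z(t)),\qquad b_{0,j}(t+1)=g_j(t)z_j(t).
\]
These values obey the production rule and the bid update. Player $0$ has a single buyer, to whom it sends the stream $w_0=\D(x_0,B_0)$.

Input $j$ is made by a \emph{supplier} $j$, which sells only to player $0$ and has a single input, with coefficient $1/\bar g_j$. This supplier must have amount $z_j(t)$ and budget $b_{0,j}(t-1)$ at time $t$. Its equations therefore hold if it receives
\[
w_j=\big(\bar g_j\,z_j(\cdot),\ \ g_j(\cdot-2)\,z_j(\cdot-2)\big).
\]
This pair is a stream by the definition of $\bar g_j$. Together, $w_1,\ldots,w_k$ have total goods $\sum_t\bar g\cdot z(t)$ and total money $\sum_tg(t)\cdot z(t)$. By Lemma~\ref{lem:schedule} and \eqref{eq:euler}, both equal $\sum_tP(z(t))$, as do the two totals of $w_0$.

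Lemma~\ref{lem:convert} now gives an identity \eqref{eq:convert}. For each $m$, add a relay that receives $v_m$ and sends $\D v_m$. For each type occurring in \eqref{eq:convert}, the streams of that type on the two sides have the same sum. Add a hub from Lemma~\ref{lem:hub} that receives those on the left and sends those on the right. Every stream now has one sender and one receiver, so we have a positive $T$-periodic trajectory of the dynamic.

The bids summed over a period form a circulation that is positive on every edge. Hence each connected component of the network is strongly connected. Keep the component of player $0$ and normalize its money.

\medskip\noindent\emph{Step 2: the economy has $\lambda_*>1$.}
For each $j$, choose a simple path along which goods travel from player $0$ to supplier $j$, and let $d_j$ be its number of edges. Its interior players are plain, since suppliers sell only to player $0$. In a balanced plan with factor $\lambda$, this path can deliver $y_j^-$ units of good $j$ using $\lambda^{d_j}\bar g_jy^-_j$ units of good $0$. The paths can be superimposed, because all players other than $0$ are additive. The result is a balanced plan provided that
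\[
P(y^-)\ge\sum_j\lambda^{d_j+1}\bar g_jy_j^-.
\]
Since $P(y^-)>\bar g\cdot y^-$, this holds for some $\lambda>1$.

\medskip\noindent\emph{Step 3: scaling.}
Multiply every production function by some $\theta\in(1/\lambda_*,1)$. The bids do not change and the amounts at time $t$ are multiplied by $\theta^t$, so every amount tends to zero exponentially. The optimal factor becomes $\theta\lambda_*>1$, so a planner achieves exponential growth by Proposition~\ref{prop:dual}. Finally, changing the unit of good $0$ restores the production function of player $0$ from $\theta P$ to $P$. Its only other effect on the economy is to rescale one coefficient of the additive buyer of good $0$.
\end{proof}

\section{Inequality}\label{sec:ineq}

We first extend the result of \cite{BMN18} that all players on a best cycle grow at the optimal rate. Call player $i$ \emph{active} in a balanced plan if the plan uses a positive amount of good $i$.

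\begin{proposition}\label{prop:active}
Suppose all production functions are geometrically convex and the start is non-degenerate. If player $i$ is active in some optimal plan, then $x_i(t)=\Theta(\lambda_*^t)$ and $B_i(t)=\Omega(1)$.
\end{proposition}
\begin{proof}
Let $y^*$ be the plan, let $x^*_j=\sum_iy^*_{i,j}$, and let $q^*>0$ satisfy $\Lambda(q^*)=\lambda_*$. For every $i$,
\[
\lambda_*q_i^*x_i^*\le q_i^*P_i(y_i^*)\le\lambda_*c_i(q^*)P_i(y_i^*)\le\lambda_*\,q^*\cdot y_i^*.
\]
The two ends have the same sum over $i$, so equality holds throughout. Put $m_i=q_i^*x_i^*$ and $m_{i,j}=q_j^*y_{i,j}^*$, and scale the plan so that $\sum_im_i=1$. Then $\sum_jm_{i,j}=m_i$ and $\sum_im_{i,j}=m_j$. For active $i$, we also get that $q_i^*=\lambda_*c_i(q^*)$ and that $y_i^*$ minimizes the cost per unit of output at prices $q^*$.

For active $i$, the concave function $\log c_i(e^u)$ lies below the smooth function $\log\big((e^u\cdot y_i^*)/P_i(y_i^*)\big)$ and touches it at $u=\log q^*$. The gradient of the smooth function at this point is therefore a supergradient of the concave one. This gives, for all $q>0$,
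\[
c_i(q)\le\frac{q_i^*}{\lambda_*}\prod_j\left(\frac{q_j}{q_j^*}\right)^{m_{i,j}/m_i},
\qquad\text{and hence}\qquad
\prod_i\left(\frac{q_i}{c_i(q)}\right)^{m_i}\ge\lambda_*.
\]
Taking $q=\bar q$ and using \eqref{eq:each}, we obtain $\prod_i\big(\lambda_*^{-T}x_i(T)\,B_i(T)\big)^{m_i}\ge\kappa$. All the numbers $\lambda_*^{-T}x_i(T)$ and $B_i(T)$ are bounded above, so those with $m_i>0$ are bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro3}]
For these production functions, a cost-minimizing bundle at positive prices contains every input. So in an optimal plan, all the inputs of an active player are made by active players. By strong connectivity every player is active, and Proposition~\ref{prop:active} applies.
\end{proof}

We now return to additive economies. Following \cite{BMN18}, a cycle is \emph{good} if the product of its coefficients exceeds $1$, and \emph{best} if their geometric mean is largest among all cycles.

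\begin{proposition}\label{prop:vanish}
There is an additive economy with five players in which a player on a good cycle vanishes from every non-degenerate start.
\end{proposition}
\begin{proof}
Let $a_{2,1}=a_{3,2}=a_{4,3}=a_{5,3}=a_{1,4}=3$ and $a_{1,5}=2/27$, with no other edges. The cycle through player $5$ has product $2$.

Let $\theta(t)=x_5(t)/x_4(t)$. Player $1$ is the only buyer of goods $5$ and $4$, so its bids on them at time $t+1$ have ratio $\frac2{81}\theta(t)$. This is the ratio of the budgets of players $5$ and $4$ at time $t+2$, and both spend everything on good $3$. Hence $\theta(t+3)=\frac2{81}\theta(t)$. Since $x_4(t)\le3^tX(0)$, we get $x_5(t)=O\big((2/3)^{t/3}\big)$.
\end{proof}

\begin{proposition}\label{prop:trap}
There is an additive economy with four players and a unique best cycle, which is good, with the following property. For every $s\in(0,1)$ there is a non-degenerate start from which the share of the money held on the best cycle converges to $s$.
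\end{proposition}
\begin{proof}
The players are $A$ and a ring indexed by $\Z_3$. For $i\in\Z_3$, let
\[
a_{A,A}=1,\qquad a_{i,i+1}=\tfrac14,\qquad a_{i,A}=a_{A,i}=\tfrac18.
\]
The self-loop of $A$ is the unique best cycle. Doubling all coefficients makes it good and does not change the bids, so we may work with the values above. We normalize the money only at the end. The idea is that two large budgets and one tiny budget rotate around the ring, and a player bids a substantial fraction on good $A$ only while it holds the tiny budget.

At time $t$, say that ring player $i$ is in \emph{position} $r=i-t\pmod3$. For the player in position $r$, let $x_r$ be its amount, $u_r$ its bid on the next ring good, $v_r$ its bid on good $A$, and $e_r$ the bid of $A$ on its good. The revenues are $p_r=u_{r-1}+e_r$ and $p_A=b_{A,A}+\sum_rv_r$. The bids $u_r$, $v_r$, $e_r$, and $b_{A,A}$ contribute the following amounts to production:
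\[
\alpha_r=\frac{u_rx_{r+1}}{4p_{r+1}},\qquad\beta_r=\frac{v_rx_A}{8p_A},\qquad\gamma_r=\frac{e_rx_r}{8p_r},\qquad\gamma_A=\frac{b_{A,A}x_A}{p_A}.
\]
With primes for the next round, the dynamic is
\begin{align*}
x'_{r-1}&=\alpha_r+\beta_r,& u'_{r-1}&=p_r\alpha_r/x'_{r-1},& v'_{r-1}&=p_r\beta_r/x'_{r-1},\\
x'_A&=\gamma_A+\textstyle\sum_r\gamma_r,& b'_{A,A}&=p_A\gamma_A/x'_A,& e'_{r-1}&=p_A\gamma_r/x'_A.
\end{align*}

Choose $\mu$ with $\mu/(2+\mu)=s$. Consider the state with $x_A=b_{A,A}=\mu$ and the values in the left column below, listed for $r=0,1,2$. The other two columns give leading terms as $\epsilon\to0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
x=(\epsilon,\ \frac12\epsilon,\ \frac14\epsilon)&p\sim(1,\ \frac18\epsilon^3,\ 1)&x'\sim(\frac12\epsilon,\ \frac14\epsilon,\ \frac18\epsilon)\\
u=(\frac18\epsilon^3,\ 1,\ 1)&\alpha\sim(\frac18\epsilon,\ \frac1{16}\epsilon,\ \frac14\epsilon)&u'\sim(\frac1{64}\epsilon^3,\ 1,\ 1)\\
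v=(\frac78\epsilon^3,\ \frac72\epsilon,\ \frac72\epsilon^2)&\beta\sim(\frac7{64}\epsilon^3,\ \frac7{16}\epsilon,\ \frac7{16}\epsilon^2)&v'\sim(\frac7{64}\epsilon^3,\ \frac74\epsilon,\ \frac78\epsilon^2)\\
e=(\epsilon^2,\ \frac12\epsilon^4,\ \epsilon^3)&\gamma\sim(\frac18\epsilon^3,\ \frac14\epsilon^2,\ \frac1{32}\epsilon^4)&e'\sim(\frac14\epsilon^2,\ \frac1{32}\epsilon^4,\ \frac18\epsilon^3)
\end{array}
\]
Also $x_A'\sim b'_{A,A}\sim\mu$. To leading order, the new state is the old one with $\epsilon/2$ in place of $\epsilon$.

We turn this into an exact trajectory by the Lyapunov--Perron method. Write each of the $14$ state variables as a coefficient times the power of $\epsilon$ that it has in the state above. Let $Z\in\R^{14}$ be the vector of coefficients, and let $Z^*$ be its value in that state. Expressing the next state in the same way using $\epsilon/2$ defines a map $Z'=F(Z,\epsilon)$. The formulas involve no subtraction, so the orders in $\epsilon$ shown in the table hold for every positive $Z$. Thus $F$ is a rational map that is smooth near $(Z^*,0)$, and $F(Z^*,0)=Z^*$.

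Let $J$ be the derivative of $F$ in $Z$ at this point. Choose $\theta\in(1/2,1)$ that is not the modulus of an eigenvalue of $J$. On the Banach space of sequences $\zeta=(\zeta_t)_{t\ge0}$ with finite norm $\sup_t\theta^{-t}\|\zeta_t\|$, define
\[
G(\zeta,\epsilon)_t=Z^*+\zeta_{t+1}-F\big(Z^*+\zeta_t,\ 2^{-t}\epsilon\big).
\]
This map is $C^1$ near $(0,0)$ and vanishes there, and its derivative in $\zeta$ sends $\zeta$ to $(\zeta_{t+1}-J\zeta_t)_{t\ge0}$. Let $\Pi$ be the spectral projection of $J$ for the eigenvalues of modulus less than $\theta$. The derivative has the bounded right inverse
\[
\xi\ \mapsto\ \Big(\sum_{k<t}J^{t-1-k}\,\Pi\xi_k-\sum_{k\ge t}J^{t-1-k}(I-\Pi)\xi_k\Big)_{t\ge0},
\]
where negative powers of $J$ are taken on the range of $I-\Pi$. By the implicit function theorem, for every small $\epsilon>0$ there is a small $\zeta$ with $G(\zeta,\epsilon)=0$.

This gives a positive trajectory whose coefficients tend to $Z^*$ while its scale $2^{-t}\epsilon$ tends to zero. The money on the ring tends to $2$ and the budget of $A$ tends to $\mu$, so the share of $A$ tends to $s$.
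\end{proof}

\appendix
\section{General Mechanisms}\label{app:general}

\begin{proof}[Proof of Proposition~\ref{prop:dual}]
For all prices $q>0$ and bundles $y_i\ge0$, the definition of $\Lambda$ gives
\begin{equation}\label{eq:weak}
\sum_iq_iP_i(y_i)\le\Lambda(q)\sum_iq\cdot y_i.
\end{equation}
Applying this to an optimal plan shows that $\lambda_*\le\Lambda(q)$.

Now let $\lambda>\lambda_*$. Consider
\[
H(y,q)=\sum_iq_i\Big(P_i(y_i)-\lambda\sum_ky_{k,i}\Big),
\]
where $y$ and $q$ are nonnegative and each has coordinates summing to one. This function is continuous, concave in $y$, and linear in $q$. No plan has factor $\lambda$, so $\max_y\min_qH<0$. By the minimax theorem, some $q$ satisfies $\max_yH(y,q)<0$, and after a small perturbation we may assume $q>0$. Taking $y$ supported on a single player $i$ gives $q_iP_i(y_i)<\lambda\,q\cdot y_i$. Hence $\Lambda(q)\le\lambda$, which proves $\lambda_*=\inf\Lambda$.

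Next, let $y^*$ be an optimal plan, scaled so that $x_j^*=\sum_iy^*_{i,j}\le x_j(0)$ for all $j$. By induction, the bundles $\lambda_*^ty_i^*$ can be allocated in round $t$, and then $x(t)\ge\lambda_*^tx^*$. This mechanism achieves $X(t)=\Omega(\lambda_*^t)$.

Finally, suppose all production functions are geometrically convex. Let $S$ be the matrix with entries $S_{i,j}=\partial_jP_i(\mathbf1)/P_i(\mathbf1)$ on the edges and zero elsewhere. It is stochastic by \eqref{eq:euler} and irreducible by strong connectivity. Convexity gives $\log P_i(e^{-u})\ge\log P_i(\mathbf1)-(Su)_i$. At prices $q=e^u$ the bundle $e^{-u}$ costs at most $n$, so
\[
\log\frac{q_i}{c_i(q)}\ge u_i-(Su)_i+\log\frac{P_i(\mathbf1)}{n}.
\]
Thus, on a sublevel set of $\Lambda$, the coordinates of $(I-S)u$ are bounded above. Their average under the positive stationary distribution of $S$ is zero, so they are bounded below as well. The kernel of $I-S$ consists of the constant vectors, so $u$ is bounded up to adding a constant. Since $\Lambda$ is continuous and invariant under scaling, it attains its infimum at some $q^*>0$.

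By \eqref{eq:weak}, every mechanism then satisfies $q^*\cdot x(t+1)\le\lambda_*\,q^*\cdot x(t)$, and so $X_{OPT}(t)=O(\lambda_*^t)$.
\end{proof}

\end{document}
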